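\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcounter{NN}
\newtheorem{theorem}[NN]{Theorem}
\newtheorem{lemma}[NN]{Lemma}

\def\x{{\bf x}}
\def\f{{\bf f}}
\def\dd{{\rm d}}

\begin{document}

\title{Clocks, Poisson brackets \\ and generalised integrable ODE systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a criterion for a homogeneous Hamiltonian system to stay integrable, with a new Poisson bracket, when a term $b\x$ is added. We prove that the generalised Lotka-Volterra hierarchy of van der Kamp, McLaren and Quispel is Liouville integrable and superintegrable in every dimension, and that it is Hamiltonian for a polynomial bracket precisely when the dimension is even. We also determine which of their three-block systems are Liouville integrable.
\end{abstract}

\section{Introduction}
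This paper is about homogeneous systems of Ordinary Differential Equations (ODEs),
\begin{equation} \label{ode}
\dot{\x}=\f(\x),\qquad \x\in\mathbb{R}^n,
\end{equation}
and their generalisations
\begin{equation} \label{gode}
\dot{\x}=\f(\x)+b\x,
\end{equation}
with $b$ constant. A polynomial $P$ with $\dot P=CP$ is called a Darboux polynomial, and $C$ is its cofactor \cite{G}. Van der Kamp, McLaren and Quispel \cite{KMQ1} observed that homogeneous Darboux polynomials survive the passage from (\ref{ode}) to (\ref{gode}). They deduced that the Lotka-Volterra (LV) system
\begin{equation} \label{ST}
\dot{x}_i=x_i\Big(b+\sum_{j>i}x_j-\sum_{j<i}x_j\Big),\qquad i=1,\ldots,n,
\end{equation}
is superintegrable and Liouville integrable for even $n$. The case $b=0$ had been treated in \cite{KKQTV}. Whether (\ref{ST}) has a Hamiltonian for odd $n$ was left open \cite[Remark 2]{KMQ1}.

Later work allowed the growth rates to differ. In \cite{KMQ2} they come in three blocks, and the systems were shown to be Liouville integrable, apart from three odd-dimensional families, named N1, M1 and M2. The recent paper \cite{KMQ3} reports that no Hamiltonian structure has been found for M1 and M2. It also presents many new integrable LV systems, with a construction of inhomogeneous versions that does not carry over to odd dimensions. All these papers treat $\dot x_i=x_i(r_i+\sum_jA_{ij}x_j)$, with $A$ skew-symmetric, by means of the bracket
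\begin{equation} \label{bra}
\{x_i,x_j\}=A_{ij}x_ix_j.
\end{equation}
This requires the vector of growth rates to lie in the image of $A$.

We remove this restriction by changing the bracket. We obtain: (i) a criterion, with an explicit bracket, under which (\ref{gode}) inherits the integrability of (\ref{ode}), and new Liouville integrable LV families that follow from it (Theorems \ref{GT} and \ref{AT}); (ii) the integrability of (\ref{ST}) for all $n$ (Theorem \ref{FT}); (iii) all polynomial brackets for which (\ref{ST}) is Hamiltonian, there being none when $n$ is odd and $b\neq0$ (Theorem \ref{PT}); and (iv) a complete list of the Liouville integrable three-block systems, which includes all members of N1, M1 and M2 with $n>5$ (Theorem \ref{BT}).

\section{Clocks and integrals}
Near a regular point every vector field has $n-1$ integrals, so we must fix a class of functions. We call a function {\em logarithmic} if its gradient is rational. These are the functions $R+\sum_i\lambda_i\ln P_i$, with $R$ rational, $P_i$ polynomial and $\lambda_i$ constant, over $\mathbb{C}$ \cite{CM}. The class contains the Hamiltonians of \cite{KMQ1,KMQ2} and the logarithms of all products of powers of Darboux polynomials. A bracket is {\em rational} if the functions $\{x_i,x_j\}$ are.

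A system is {\em Liouville integrable} if it is Hamiltonian for a rational Poisson bracket, of rank $2\rho$ say, and has $n-\rho$ functionally independent commuting logarithmic integrals, the Hamiltonian among them. It is {\em superintegrable} if it has $n-1$ functionally independent logarithmic integrals.

We let vector fields act on functions, so that $\f F=\f\cdot\nabla F$, and we write $E=\x\cdot\nabla$ and $X=\f+bE$. By a {\em clock} of (\ref{ode}) we mean a logarithmic function $S$ such that
\[
ES=0,\qquad N:=\f S\neq0,\qquad \f N=0.
\]
Thus a clock is scale invariant, and it runs at a constant rate along each orbit of (\ref{ode}).

\vspace{5mm}

Take $n=3$ in (\ref{ST}), with $b\neq0$, and let $H=x_1+x_2+x_3$. The Casimir $x_1x_3/x_2$ of (\ref{bra}) has cofactor $b$, so that bracket cannot be used. However, the cofactors of $x_1$ and $x_2+x_3$ differ by $H$, which makes
\[
S=\ln\frac{x_1}{x_2+x_3}
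\]
a clock. From $\dot S=H$ and $\dot H=bH$ we get the integral $H-bS$. It is a Hamiltonian for the bracket
\[
\{x_1,x_2\}'=x_1x_2\frac{x_1+x_2}{H},\qquad
\{x_1,x_3\}'=x_1x_3\frac{x_1+2x_2+x_3}{H},\qquad
\{x_2,x_3\}'=x_2x_3\frac{x_2+x_3}{H},
\]
whose Casimir is $x_1x_3/(x_2H)$.

\vspace{5mm}

A clock need not exist. The generic orbits of the cyclic system
\begin{equation} \label{cyc}
\dot x_1=x_1(x_2-x_3),\qquad \dot x_2=x_2(x_3-x_1),\qquad \dot x_3=x_3(x_1-x_2)
\end{equation}
lie on smooth plane cubics, on which $H$ and $x_1x_2x_3$ are constant and $t$ is an elliptic integral of the first kind. A clock would express $t$ in elementary terms, which is impossible by Liouville's classical theorem.

\section{Generalising Hamiltonian systems}
In this section $\pi(\dd F,\dd G)=\{F,G\}$ is a rational Poisson bracket of rank $2\rho$, with all $\{x_i,x_j\}$ homogeneous of degree 2. The Hamiltonian $H$ is rational and homogeneous of degree $\nu\geq1$, and $\f=\{\,\cdot\,,H\}\neq0$. Then both $E$ and $\f$ preserve the bracket, and $[E,\f]=\nu\f$.

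\begin{theorem} \label{GT}
For $b\neq0$ the following are equivalent.
\begin{itemize}
\item[(i)] The system (\ref{ode}) has a clock.
\item[(ii)] The system (\ref{gode}) has a logarithmic integral which is not an integral of (\ref{ode}).
\item[(iii)] The system (\ref{gode}) is Hamiltonian for a rational Poisson bracket of rank $2\rho$, with a logarithmic Hamiltonian which is not an integral of (\ref{ode}).
\end{itemize}
Given a clock $S$, with $N=\f S$, one may take the Hamiltonian $H'=N-\nu bS$ and the bracket
\begin{equation} \label{nbra}
\{F,G\}'=\pi(\hat\dd F,\hat\dd G)+\frac{(\f F)(EG)-(EF)(\f G)}{\nu N},\qquad
\hat\dd F=\dd F-\frac{\f F}{N}\,\dd S-\frac{EF}{\nu N}\,\dd N.
\end{equation}
Moreover, let $H,F_1,\ldots,F_m$ be independent logarithmic integrals of (\ref{ode}), with each $d_i=EF_i$ constant, and put $F_i'=F_i-(d_i/\nu)\ln H$. Then $H',F_1',\ldots,F_m'$ are independent integrals of (\ref{gode}), we have $\{F_i',F_j'\}'=\{F_i,F_j\}$, and $F_i'$ is a Casimir of (\ref{nbra}) if $F_i$ is a Casimir of $\pi$.
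\end{theorem}

\begin{proof}
Assume (i). We have $EN=[E,\f]S=\nu N$. The fields $E$ and $\f$ span an involutive distribution of rank 2, so near a generic point they have $n-2$ independent common integrals $I_1,\ldots,I_{n-2}$. Together with $S$ and $N$ these form a coordinate system, in which
\[
\f=N\partial_S,\qquad E=\nu N\partial_N,\qquad \hat\dd F=\sum_a\frac{\partial F}{\partial I_a}\,\dd I_a.
\]
Since $E$ and $\f$ preserve $\pi$, they annihilate $\omega_{ac}=\{I_a,I_c\}$. So $\omega$ depends only on the $I_a$, and is a Poisson structure in these variables. Formula (\ref{nbra}) now reads
\[
\{S,N\}'=N,\qquad \{I_a,I_c\}'=\omega_{ac},\qquad \{I_a,S\}'=\{I_a,N\}'=0.
\]
This is a product of two Poisson structures, and hence it satisfies the Jacobi identity. It is rational, because $S$ enters (\ref{nbra}) only through $\dd S$. Hamilton's equations for $H'$ are $\dot S=N$, $\dot N=\nu bN$, $\dot I_a=0$, which is (\ref{gode}), and $\f H'=-\nu bN\neq0$.

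The new bracket has rank $2+\operatorname{rank}\omega$. So has $\pi$, as one sees in the coordinates $(S,H,I_a)$, where $\{I_a,H\}=0$ and $\{S,H\}=N\neq0$. This proves (iii).

The $F_i'$ are independent and are annihilated by $E$ and $\f$, so they are functions of the $I_a$. They are therefore integrals of (\ref{gode}), and $H'$ is independent of them as $EH'\neq0$. On functions of the $I_a$ the two brackets agree, and $\ln H$ commutes under $\pi$ with every integral of (\ref{ode}). This gives the statements about brackets and Casimirs.

Clearly (iii) implies (ii). Finally, let $K$ be an integral as in (ii), and put $J=EK$. Then $J$ is rational, and it is non-zero because $\f K=-bJ$. Furthermore
\begin{equation} \label{XJ}
XJ=EXK-[E,X]K=-\nu\f K=\nu bJ.
\end{equation}
Expand $J(s\x)=\sum_{k\leq p}s^kJ_k(\x)$ at $s=\infty$, with $J_k$ rational and homogeneous of degree $k$, and $J_p\neq0$. The part of degree $k$ of (\ref{XJ}) is $\f J_{k-\nu}=b(\nu-k)J_k$. In particular $\f J_p=0$. There are three cases:
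\begin{itemize}
\item $p\neq\nu$. Then $S=HJ_{p-\nu}/J_p$ is a clock, with $\f S=b(\nu-p)H$.
\item $p=\nu$ and $J\neq J_\nu$. Then $J-J_\nu$ also solves $XJ=\nu bJ$, and the first case applies to it.
\item $J=J_\nu$. Then $S=J-\nu K$ is a clock, with $\f S=\nu bJ$.\qedhere
\end{itemize}
\end{proof}

So if there is a clock, Liouville integrability and superintegrability by homogeneous integrals both pass from (\ref{ode}) to (\ref{gode}). If there is none, every logarithmic integral of (\ref{gode}) is annihilated by both $\f$ and $E$, and at most $n-2$ of them are independent. For instance, the generalisation of (\ref{cyc}) with $b\neq0$ is neither superintegrable nor Liouville integrable.

\vspace{3mm}

{\bf Remark 1.} The first term of (\ref{nbra}) is a projection in the manner of Dirac. The second is the rank 2 bracket built from a vector field and a symmetry, due to Hojman \cite{H}; see \cite{T} for the case of the Euler field. When $N=H$, expanding (\ref{nbra}) gives
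\[
\pi'=\pi+\frac{\f\wedge W}{H},\qquad W=\frac{E}{\nu}+\{\,\cdot\,,S\}.
\]
The Hamiltonian structure found in \cite{KMQ1} is the special case $W=0$.

\vspace{5mm}

We now apply Theorem \ref{GT} to LV systems $f_i=x_i\sum_jA_{ij}x_j$, with $A$ skew-symmetric. These are Hamiltonian for (\ref{bra}), with $H=x_1+\cdots+x_n$ and $\nu=1$.

\begin{lemma} \label{CL}
The LV system has a clock with $N=H$ if $A$ is invertible. The same holds if $\ker A$ is spanned by a single vector $w$ and there are indices $p,q$ such that $A_{pq}w_q\neq0$ and $A_{ph}=A_{qh}$ for all $h\neq p,q$.
\end{lemma}
\begin{proof}
The cofactors $\f\ln x_i$ span the space of linear forms that vanish on $\ker A$. In the second case $x_p+x_q$ is a Darboux polynomial, and
\[
\f\ln\frac{x_p}{x_p+x_q}=A_{pq}x_q
\]
does not vanish at $w$. In both cases, therefore, a linear combination $S_0$ of these logarithms satisfies $\f S_0=H$. As $ES_0$ is constant, $S=S_0-(ES_0)\ln H$ is a clock.
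\end{proof}

We use two known families. The first is the system ${\rm LV}(n,k)$, $n>2k+1$, in which $A_{ij}=1$ for $0<j-i<n-k$ and $A_{ij}=-1$ for $j-i\geq n-k$. By \cite[Theorem 1.1]{DEKV} it has $n-k-1$ independent homogeneous rational integrals, of which $\lfloor(n+1)/2\rfloor$, including $H$, commute. By \cite[Proposition 2.1]{DEKV} the matrix $A$ is invertible for even $n$, while for odd $n$ its kernel is spanned by a vector with entries $\pm1$.

The second is the family of type $[j,0,0]$ from \cite{KMQ3}, in dimension $n=2j+1$. Its matrix is given by
\[
A_{2i-1,2i}=\alpha_i,\qquad A_{pn}=\beta_i,\qquad A_{pq}=\beta_i\gamma_h-\beta_h\gamma_i,
\qquad p\in\{2i-1,2i\},\ q\in\{2h-1,2h\},\ h\neq i.
\]
For generic parameters it is Liouville integrable, by means of $H$, a monomial Casimir, and $j-1$ products of powers of linear Darboux polynomials \cite[Proposition 6]{KMQ3}.

\begin{theorem} \label{AT}
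For every $b\neq0$, the generalisations (\ref{gode}) of ${\rm LV}(n,k)$, $n>2k+1$, and of the generic odd-dimensional systems of type $[j,0,0]$ are Liouville integrable, for a bracket of rank $2\lfloor n/2\rfloor$. The former have $n-k-1$ independent integrals.
\end{theorem}
\begin{proof}
By Theorem \ref{GT}, applied to the logarithms of the integrals just listed, it suffices to find a clock. For ${\rm LV}(n,k)$ we use Lemma \ref{CL}, with $p=k+1$ and $q=k+2$ when $n$ is odd. For type $[j,0,0]$ the kernel of $A$ is spanned by the vector with $w_{2i-1}=-w_{2i}=\beta_i/\alpha_i$ and $w_n=1$, and we take $p=1$, $q=2$.
\end{proof}

In the odd-dimensional cases the entries of $w$ have a non-zero sum, so these systems are not Hamiltonian for (\ref{bra}). The system (\ref{cyc}) is ${\rm LV}(3,1)$, which shows that the condition $n>2k+1$ cannot be dropped.

\section{Integrability and Poisson brackets of the $n$-dimensional LV system}
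The system (\ref{ST}) is the generalisation of ${\rm LV}(n,0)$. Here we can be more explicit. We use the separation variables $u_i=x_1+\cdots+x_i$, cf. \cite{B,KMQ1}, which satisfy $\dot u_i=u_i(b+H-u_i)$, with $u_n=H$. In terms of $v_i=u_i/(H-u_i)$ the system becomes
\begin{equation} \label{vH}
\dot v_i=Hv_i\quad(i<n),\qquad \dot H=bH.
\end{equation}
In the coordinates $(v_1,\ldots,v_{n-1},H)$ we have
\[
\f=H\sum_{i<n}Y_i,\qquad E=H\partial_H,\qquad\text{where}\quad Y_i=v_i\partial_{v_i}=\frac{u_i(H-u_i)}{H}\,\partial_{u_i}.
\]

\begin{theorem} \label{FT}
For all $n\geq2$ and all $b$, the system (\ref{ST}) is superintegrable and Liouville integrable. It has the Hamiltonian $H'=H-b\ln v_1$ with respect to the Poisson structure
\begin{equation} \label{one}
\pi'=\frac{\f\wedge E}{H}+\sum_{k=1}^{\lfloor n/2\rfloor-1}(u_{2k}-u_{2k+1})^2\,\partial_{u_{2k}}\wedge\partial_{u_{2k+1}},
\end{equation}
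which has rank $2\lfloor n/2\rfloor$ throughout the positive orthant.
\end{theorem}
\begin{proof}
Take the coordinates $S=\ln v_1$, $H$ and $I_i=v_i/v_1$, $1<i<n$. Then (\ref{vH}) reads $\dot S=H$, $\dot H=bH$, $\dot I_i=0$. Hence $H',I_2,\ldots,I_{n-1}$ are $n-1$ independent integrals. For $1<i<j<n$ we have $(u_i-u_j)^2\partial_{u_i}\wedge\partial_{u_j}=(I_i-I_j)^2\partial_{I_i}\wedge\partial_{I_j}$, so the only non-zero brackets of the coordinates are
\[
\{S,H\}'=H,\qquad \{I_{2k},I_{2k+1}\}'=(I_{2k}-I_{2k+1})^2.
\]
This is a product of two-dimensional Poisson structures, each non-degenerate on the positive orthant, with the additional Casimir $I_{n-1}$ when $n$ is odd. The Hamiltonian $H'$ generates (\ref{vH}). Together with the $I_i$ of even index it gives $\lfloor(n+1)/2\rfloor$ independent commuting integrals.
\end{proof}

The only singularity of (\ref{one}) is a simple pole along $H=0$. Our next result shows that in odd dimensions a singularity is unavoidable.

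\begin{theorem} \label{PT}
Let $b\neq0$ and $n\geq2$, and consider the rational Poisson brackets that are regular at the origin, which include all polynomial ones. Up to a constant factor and a permutation of $u_1,\ldots,u_{n-1}$, those which are preserved by (\ref{ST}) and do not have $H$ as a Casimir are
\begin{equation} \label{ub}
\{u_i,u_j\}=(u_j-u_i)(a_{ij}u_i+a_{ji}u_j),\qquad a_{ij}+a_{ji}=1.
\end{equation}
Here $\{1,\ldots,n\}$ is divided into intervals, the last of which is $\{n\}$, and for $i<j$
\begin{equation} \label{az}
a_{ij}=\begin{cases} z_j/(z_j-z_i) & \text{if $i,j$ lie in the same interval},\\ 1 & \text{otherwise},\end{cases}
\end{equation}
with non-zero constants $z_i$ that are distinct within each interval.

If $n$ is even, (\ref{ST}) is Hamiltonian for each of these brackets. If $n$ is odd, (\ref{ST}) is not Hamiltonian for any rational bracket that is regular at the origin, not even locally with a smooth Hamiltonian.
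\end{theorem}

\begin{proof}
We first find the invariant bivectors, then impose the Jacobi identity, and lastly decide whether $X$ is Hamiltonian.

{\em Invariant bivectors.} The flow of (\ref{vH}) maps $(v,H)$ to $(\lambda v,sH)$, where $s=e^{bt}$ and $\lambda=e^{H(s-1)/b}$. As functions of $t$, these are algebraically independent when $H\neq0$. So a rational integral is invariant under both scalings separately, that is, it is a function of the ratios $v_i/v_j$. The fields $Y_1,\ldots,Y_{n-1},X$ commute with $X$ and form a frame. Therefore the invariant rational bivectors are
\[
\pi=\sum_{i<j<n}\Phi_{ij}\,Y_i\wedge Y_j+\sum_{i<n}\Psi_i\,Y_i\wedge(E+\f/b),
\]
with $\Phi_{ij}$ and $\Psi_i$ rational functions of the ratios.

The components of $\pi$ consist of a part $\pi_2$ of degree 2 and the part $\sum_i\Psi_iY_i\wedge\f/b$ of degree 3. Suppose that $\pi$ is regular at the origin. Then $\pi_2$ is the quadratic term of its Taylor series, and so it is polynomial. Setting $H=1$, we find that
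\begin{align*}
\pi_2(\dd u_i,\dd u_n)&=\Psi_i\,u_i(1-u_i),\\
\pi_2(\dd u_i,\dd u_j)&=\Phi_{ij}\,u_i(1-u_i)u_j(1-u_j)+u_iu_j\big(\Psi_i(1-u_i)-\Psi_j(1-u_j)\big)
\end{align*}
are polynomials of degree at most 2 in the variables $u_l=v_l/(1+v_l)$, $l<n$.

Regard $\Psi_i$ as a function of $v\in(\mathbb{P}^1)^{n-1}$. Apart from simple poles at $v_i=0,\infty$, it can only have poles on the divisors $v_l=-1$. These do not occur, as the polar set is invariant under $v\mapsto\lambda v$. Being of degree 0, $\Psi_i$ is then a constant. In the same way $\Phi_{ij}$ has at most simple poles at $v_i,v_j=0,\infty$ and no others, so that $\Phi_{ij}=p\,v_i/v_j+q+p'v_j/v_i$ with constants $p,q,p'$. This gives
\[
\pi_2(\dd u_i,\dd u_j)=p\,u_i^2(1-u_j)^2+q\,u_iu_j(1-u_i)(1-u_j)+p'u_j^2(1-u_i)^2+u_iu_j\big(\Psi_i(1-u_i)-\Psi_j(1-u_j)\big).
\]
The coefficients of $u_i^2u_j^2$, $u_i^2u_j$ and $u_iu_j^2$ vanish if and only if
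\[
q=-p-p',\qquad \Psi_i=\Psi_j=p'-p,
\]
and what remains is $(u_j-u_i)(p'u_j-pu_i)$. So all $\Psi_i$ have a common value $\Psi$. The part of degree 3 is then a multiple of $\f\wedge\f=0$. If $\Psi=0$, then $H$ is a Casimir. Otherwise we scale to $\Psi=1$ and obtain (\ref{ub}), with $a_{in}=1$ and $a_{ni}=0$. Conversely, each such bivector is invariant, and satisfies $\{\,\cdot\,,H\}=\f$.

{\em The Jacobi identity.} For distinct $i,j,k$, the cyclic sum of $\{\{u_i,u_j\},u_k\}$ is a cubic form without cubes and without a term $u_iu_ju_k$. Its coefficient of $u_i^2u_j$ is
\[
a_{ik}(a_{ij}-a_{ji}+a_{jk}-a_{kj})-2a_{ij}a_{jk}=-2T_{ijk},\qquad T_{ijk}=a_{ij}a_{jk}a_{ki}+a_{ji}a_{kj}a_{ik}.
\]
By antisymmetry the sum equals $2T_{ijk}(u_i-u_j)(u_j-u_k)(u_k-u_i)$. So (\ref{ub}) is Poisson if and only if all $T_{ijk}$ vanish.

Suppose that they do, and write $i\preceq j$ if $i=j$ or $a_{ij}\neq0$. Any two indices are comparable. The relation is also transitive, since $a_{ik}=0$ gives $T_{ijk}=a_{ij}a_{jk}$. The index $n$ alone forms the top equivalence class. After a permutation the classes are intervals, and $a_{ij}=1$ whenever $i<j$ lie in different classes. Within a class, the numbers $q_{ij}=-a_{ji}/a_{ij}\neq0,1$ satisfy $q_{ij}q_{ji}=q_{ij}q_{jk}q_{ki}=1$. Hence $q_{ij}=z_i/z_j$, which gives (\ref{az}).

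Conversely, $T_{ijk}=0$ if $a_{ij}=z_j/(z_j-z_i)$ for all pairs. The general case of (\ref{az}) is a limit of this one, in which $z_j/z_i\to\infty$ when $j$ lies in a later interval than $i$.

{\em Hamiltonians.} Let $\Pi$ be the matrix of (\ref{ub}) and $u=(u_1,\ldots,u_n)^T$. We claim that the even-dimensional matrix
\[
\hat\Pi=\Pi\quad(n\text{ even}),\qquad \hat\Pi=\begin{pmatrix}\Pi&-u\\u^T&0\end{pmatrix}\quad(n\text{ odd})
\]
is generically invertible. For odd $n$, add one more interval $\{n+1\}$, so that $a_{j,n+1}=1$. Evaluate $\hat\Pi$ at $u=(1,0,1,0,\ldots)^T$. Entries whose indices have the same parity vanish, and $\hat\Pi_{ij}=a_{ji}$ for $i$ even and $j$ odd. Thus $\det\hat\Pi=(\det M)^2$, where $M=(a_{ji})_{i\text{ even},\,j\text{ odd}}$.

If $a_{ji}=z_i/(z_i-z_j)$ for all pairs, Cauchy's determinant formula yields
\[
\det M=\pm\prod_{k\text{ even}}z_k\ \prod_{l<k}(z_k-z_l)^{(-1)^{k-l}}=\pm\prod_{l<k}a_{lk}^{(-1)^{k-l+1}}.
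\]
In the last step we substituted $z_k-z_l=z_k/a_{lk}$, and used that $\sum_{l<k}(-1)^{k-l}$ is $-1$ for even $k$ and $0$ for odd $k$. The final expression remains valid in the limit, because $a_{lk}\neq0$ for all $l<k$. It is non-zero, which proves the claim.

For even $n$ the bracket is therefore generically symplectic. As $E$ preserves it, the rational one-form corresponding to $E$ is closed. So $E=-\{\,\cdot\,,S\}$ for a logarithmic $S$, and $H-bS$ is a Hamiltonian.

Let $n$ be odd, and suppose that $X$ is Hamiltonian on an open set. Then $X$ preserves the bracket, and $H$ is not a Casimir since $XH=bH$. So we may assume that the bracket is (\ref{ub}). Both $X$ and $\f$ lie in the image of $\Pi$, hence so does $E$, say $u=\Pi y$. Then $u^Ty=0$, so $(y,1)$ is a null vector of $\hat\Pi$. Thus the polynomial $\det\hat\Pi$ vanishes on an open set, contradicting the claim.
\end{proof}

{\bf Remark 2.} The bracket used in \cite{KMQ1} is the case in which every interval is a single point. For even $n\geq4$, Theorem \ref{PT} places it in the closure of an $(n-2)$-parameter family of Hamiltonian structures. The generic member has the same form as one of the brackets that Faybusovich and Gekhtman \cite{FG} defined on values of rational functions.

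\section{Integrability of the three-block LV systems}
The systems studied in \cite{KMQ2} are
\begin{equation} \label{TB}
\dot{x}_i=x_i\Big(r_i+\sum_{j>i}x_j-\sum_{j<i}x_j\Big),\qquad
(r_1,\ldots,r_n)=(\underbrace{b,\ldots,b}_{k},\underbrace{c,\ldots,c}_{l},\underbrace{d,\ldots,d}_{m}),
\end{equation}
with $c=b+d$, $k,m\geq1$ and $l\geq0$. They are Liouville integrable for the bracket (\ref{bra}) if $n$ is even, and also if $n$ is odd and $\sum_i(-1)^ir_i=0$; see \cite[Section 6.1]{KMQ2}, and \cite{KKQTV} for $b=d=0$. The remaining systems belong to the families N1, M1 and M2, up to the reflection $x_i\mapsto-x_{n+1-i}$, which reverses the order of the $r_i$.

\begin{theorem} \label{BT}
For odd $n$, the system (\ref{TB}) is Liouville integrable if and only if $\sum_i(-1)^ir_i=0$ or three consecutive rates $r_i$ are equal. In that case the bracket can be taken of rank $n-1$. In particular, (\ref{TB}) is Liouville integrable for all $n>5$.
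\end{theorem}

\begin{proof}
By the results just quoted we may assume that $\sum_i(-1)^ir_i\neq0$.

Suppose first that $r_{p-1}=r_p=r_{p+1}$. We combine a contraction and a local integral, both taken from \cite{KMQ2}:
\[
{\bf y}=(x_1,\ldots,x_{p-1},x_p+x_{p+1},x_{p+2},\ldots,x_n),\qquad
I=\frac{x_p(x_{p-1}+x_p+x_{p+1})}{x_{p-1}x_{p+1}}.
\]
Adding cofactors shows that $\dot I=0$, and that ${\bf y}$ satisfies the same equations in dimension $n-1$, with one of the three equal rates removed. This is again a system (\ref{TB}). Indeed, two of the three indices lie in one block, as otherwise $b=c=d=0$.

The map $\x\mapsto({\bf y},I)$ is birational, since $x_p/x_{p+1}=Iy_{p-1}/(y_{p-1}+y_p)$. We may therefore define a rational bracket of rank $n-1$ by taking $\{y_i,y_j\}=y_iy_j$ for $i<j$, and declaring $I$ to be a Casimir. The even-dimensional ${\bf y}$-system has $(n-1)/2$ independent commuting integrals, including its Hamiltonian. Adding $I$ proves Liouville integrability.

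Suppose now that no three consecutive rates are equal, so that $k,l,m\leq2$. For $(k,l,m)=(1,1,1)$ the alternating sum vanishes. Up to reflection, this leaves three cases:
\[
(1,0,2)\text{ with }b\neq0,\ b\neq d;\qquad (1,2,2)\text{ with }bd\neq0;\qquad (2,1,2)\text{ with }bcd\neq0.
\]
Let $\xi,\eta,\zeta$ be the sums of the variables in the three blocks, with $\eta$ absent if $l=0$. They satisfy
\begin{equation} \label{core}
\dot\xi=\xi(b+\eta+\zeta),\qquad \dot\eta=\eta(c-\xi+\zeta),\qquad \dot\zeta=\zeta(d-\xi-\eta).
\end{equation}
This system has the integral $H-d\ln\xi+b\ln\zeta$ and, if $l>0$, the integral $C=\xi\zeta/\eta$. For each block $\{x_i,x_{i+1}\}$ of size two we add the coordinate $v=x_i/x_{i+1}$, for which $\dot v/v$ is the sum of that block.

We will show that every logarithmic integral depends on the block sums only. There are $(n+1)/2$ block sums, so there are at most $(n-1)/2$ independent integrals. This is too few for Liouville integrability with respect to any bracket. We work over $\mathbb{C}$, in three steps.

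{\em Step 1. The only irreducible invariant algebraic hypersurfaces of (\ref{core}) are the coordinate hyperplanes and, if $l>0$, the level surfaces of $C$.} Let $\Sigma$ be another one. Its generic orbits lie on algebraic curves, namely $\Sigma$ itself if $l=0$, and the level curves of $C$ on $\Sigma$ if $l>0$. Along such a curve
\[
\dd H=d\,\frac{\dd\xi}{\xi}-b\,\frac{\dd\zeta}{\zeta}.
\]
On the smooth projective model of the curve the right-hand side has at most simple poles, whereas the left-hand side has no simple poles. So $H$ has no poles and is constant. Hence $\Sigma$ is the hyperplane on which $\dot H=b\xi+c\eta+d\zeta$ vanishes.

The linear part of $\ddot H$ is $b^2\xi+c^2\eta+d^2\zeta$, so invariance of $\Sigma$ forces the non-zero rates to be equal. For $l>0$ this gives $b=c=d\neq0$, contradicting $c=b+d$. For $l=0$ it gives $d=0$, but then $\Sigma$ is the axis $\xi=0$.

{\em Step 2. If $G+\sum_v\alpha_v\ln v$ is an integral, with $G$ a logarithmic function of the block sums and $\alpha_v$ constant, then all $\alpha_v$ vanish.} Here $-\dot G$ is the linear combination, with coefficients $\alpha_v$, of the sums of the blocks of size two. The Lie derivative of $\dd G$ is $\dd\dot G$, which has no poles. So the polar set of $\dd G$ is invariant, and Step 1 applies to its components.

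If $l>0$, the system (\ref{core}) has the line of equilibria $(\xi,\eta,\zeta)=(d-s,s,-b-s)$. It lies in no coordinate plane, and $C=(s-d)(s+b)/s$ is not constant on it. So $\dd G$ is regular at its generic point, and $\dot G$ vanishes on the line. On this line $\eta$ and $\zeta$ are linearly independent when $b\neq0$, and $\xi$ and $\zeta$ are linearly independent when $c\neq0$. This settles the cases $(1,2,2)$ and $(2,1,2)$.

If $l=0$, then $G=R+\lambda\ln\xi+\mu\ln\zeta$ with $R$ a Laurent polynomial, and $\dot G=-\alpha\zeta$. We claim that $R$ is regular at the equilibrium $(\xi,\zeta)=(d,-b)$. This is clear if $d\neq0$. If $d=0$, a leading term $g(\zeta)\xi^{-p}$ of $R$, with $p>0$, would produce the term $-p(b+\zeta)g(\zeta)\xi^{-p}$ in $\dot G$, which is impossible. The cofactors of $\xi$ and $\zeta$ vanish at the equilibrium. Evaluating $\dot G$ there gives $\alpha b=0$, so $\alpha=0$.

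{\em Step 3. Logarithmic integrals do not depend on the coordinates $v$.} First let $P/Q$ be a rational integral, with $P,Q$ coprime polynomials in the $v$, over the field of rational functions of the block sums. Then $P$ and $Q$ have a common cofactor, which is independent of the $v$. Differentiation maps each term to a multiple of the same monomial in the $v$, so every term of $P$ and $Q$ has this cofactor. The logarithm of the ratio of two terms is then an integral as in Step 2. Hence only one monomial occurs, and $P/Q$ does not depend on the $v$.

Now let $F$ be a logarithmic integral. Each field $v\partial_v$ commutes with the flow, so $\alpha_v=v\partial_vF$ is a rational integral, and thus a function of the block sums. It follows that $F=G+\sum_v\alpha_v\ln v$, with $G$ a function of the block sums. Because $\nabla F$ is rational, the $\alpha_v$ are constant and $G$ is logarithmic. By Step 2 all $\alpha_v$ vanish.
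\end{proof}

{\bf Remark 3.} The change of variables $\x\mapsto({\bf y},I)$ does not use the three-block form. For odd $n$ and arbitrary rates, three consecutive equal rates suffice to make the equations in (\ref{TB}) Hamiltonian for a rational bracket of rank $n-1$.

\vspace{3mm}

{\bf Remark 4.} The negative statements in Theorems \ref{GT} and \ref{BT} concern logarithmic integrals. They are consistent with the solvability by quadratures established in \cite{KMQ2}. The last statement of Theorem \ref{PT} places no such restriction on the Hamiltonian. We have not determined whether it extends to the other odd-dimensional systems of Theorem \ref{AT}.

\end{document}
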